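# One round of signals is nearly optimal in matching markets with independent preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markets such as the residency match let participants send signals, hold interviews, and then clear through deferred acceptance. How many signals does a given market need, and could a more elaborate process do with fewer? We study markets with $n$ agents whose pre-interview utilities and interview shocks are independent, with arbitrary distributions that may differ from pair to pair. Suppose that some interactive protocol reaches an almost stable matching with $C$ bits of communication and $D$ adaptively scheduled interviews. We prove that one round of threshold signals and one round of interviews then suffice, with $O(C+D+n\log n)$ signals and $O(D+n\log n)$ interviews. This characterizes the cost of clearing each such market up to logarithmic factors. The theorem holds for ex post stability under arbitrary shocks, and for interim stability under nonpositive shocks. We show that it fails for interim stability with positive shocks. We also determine how many signals are needed when agents have continuous public ratings. With uniform private scores and shocks of size $\sigma$, the answer is $\min\{n^{1/3},1/\sigma\}$ per agent, up to logarithmic factors.

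## 1 Introduction

Before a centralized labor market can clear, its participants must decide whom to interview. Many medical specialties organize this step through preference signals, with very different allowances. Allman, Ashlagi, Saberi and Yu (2025) give the practice a theoretical basis. In random markets with finitely many tiers, they show that one round of well-directed signals yields an almost interim stable matching, even when the number of signals per agent grows very slowly. They leave richer vertical heterogeneity and repeated signaling rounds as open directions.

Both directions belong to one design question. For a given market, what is the least communication that clears it, and which mechanism attains it? A designer could run many rounds, let signals respond to earlier signals, and schedule each interview after seeing earlier results. Worst-case bounds over a class of markets do not say whether any of this helps in the market at hand.

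This paper answers the question for markets with independent preferences. With suitable public thresholds, the familiar sequence of signals, interviews and a clearinghouse is nearly optimal in each such market.

### 1.1 Model overview

Each agent privately knows a pre-interview utility for every potential partner. An interview adds a shock to this utility. The designer knows the distributions, which may encode tiers, ratings, geography or pair-specific affinities.

A matching is *almost stable* if a small fraction of the agents meets all blocking pairs. Under *ex post* stability, every pair is evaluated at its post-interview utilities. Under *interim* stability, pairs that did not interview are evaluated at their pre-interview utilities.

### 1.2 Contributions

**Theorem (Informal).**

- *General markets.* Any protocol for almost ex post stability that uses $C$ bits and $D$ interviews can be replaced by one round of $O(C+D+n\log n)$ threshold signals and one round of $O(D+n\log n)$ interviews. The same holds for interim stability if shocks are nonpositive and equal zero with constant probability.
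- *Positive shocks.* For interim stability with positive shocks, adaptive interviews can reduce communication from $\Omega(n^{3/2}/\log n)$ bits to $O(n)$ bits.
- *Continuous ratings.* With evenly spaced public ratings, the number of signals needed per agent is:
  - $\min\{n^{1/3},1/\sigma\}$ up to logarithmic factors, for uniform scores and shocks of size $\sigma$;
  - $\exp(\Theta(\sqrt{\log n}))$, for Gaussian scores and no shocks;
  - $O(\log n)$, for Gumbel scores and no shocks.

The lower bounds for continuous ratings apply to all protocols. They show that the small signal budgets of tiered markets do not survive continuous vertical heterogeneity, unless shocks are large or private scores have sufficiently heavy tails.

### 1.3 Literature review

**Communication in matching markets.** In the worst case, stable matching needs linear communication per agent (Segal, 2007; Gonczarowski et al., 2019). The closest work to ours is Ashlagi et al. (2020). They find exactly stable matchings with $\tilde O(\sqrt n)$ bits per agent in separable markets, prove a matching lower bound for that class, and obtain polylogarithmic bounds in tiered markets. Agarwal and Cole (2023) obtain $\tilde O(n^{1/3})$ for almost all agents in a model with uniform ratings and scores. Shi (2023) uses information theory to show that certain matchmaking strategies are nearly optimal in suitable classes of markets. Our guarantee concerns almost stability, but it holds market by market.

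**Signals and interviews.** Our model extends the independent-score model of Allman et al. (2025). Ashlagi et al. (2025) and Babaioff et al. (2026) bound the number of interviews needed for interim stability. Dani et al. (2026) study optimal signaling within one-round markets.

**Techniques.** We use the conditioning and cut-and-paste arguments of information complexity (Bar-Yossef et al., 2004; Barak et al., 2013). We also adapt the pinning lemma (Montanari, 2008; Raghavendra and Tan, 2012), and we undo the pinning by concentration, in the spirit of Marton (1986). Behnezhad (2026) reduces total covariance by a different method to sparsify stochastic matching.

### 1.4 Notation and paper organization

Logarithms are natural. We write $\mathrm{Ent}$, $I$ and $\mathrm{KL}$ for entropy, mutual information and relative entropy. Section 2 defines the model, Section 3 states the results, Section 4 sketches the main proof, and Section 5 concludes. Full proofs are in the appendices.

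## 2 Model setup and key concepts

There are $n\ge2$ agents, divided into applicants and firms. For agents $v,w$ on opposite sides, $v$ has pre-interview utility $B_{vw}$ and post-interview utility $X_{vw}=B_{vw}+A_{vw}$ for $w$. Agent $v$ initially knows her own pre-interview utilities. An interview between $v$ and $w$ reveals $A_{vw}$ to $v$ and $A_{wv}$ to $w$. Remaining unmatched gives $v$ a public utility $o_v\in[-\infty,\infty)$.

**Assumption 1.** All the variables $B_{vw}$ and $A_{vw}$ are mutually independent, and each $B_{vw}$ has no atoms. Their distributions are public and otherwise arbitrary.

**Definition 1 (Protocol).** A coordinator with public randomness repeatedly either asks an agent for one bit or orders an interview, depending on the bits received so far. An agent's bit may be any function of what she knows. The coordinator's messages are free. At the end, the coordinator outputs a matching in which partners have interviewed and prefer each other to being unmatched. We write $C$ and $D$ for the expected numbers of bits and interviews.

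The proofs use $C$ only as a bound on the entropy of the transcript, so silence need not be charged. A scheme with polynomially many signaling rounds therefore costs $O(\log n)$ bits per signal.

Fix the public randomness. The transcript $\Pi$ then determines the set $H$ of interviewed pairs and the matching. The event that $\Pi$ takes a given value is an intersection of one event per agent, each involving only what that agent has seen. This has two consequences.

- **(P1)** Given $\Pi$, the variables of different agents are independent.
- **(P2)** Given $\Pi$, all pre-interview utilities and the shocks on $H$, the remaining shocks are independent and have their original distributions.

Let $u_v$ be the post-interview utility of $v$ for her partner, or $o_v$ if she is unmatched.

**Definition 2 (Instability).** A pair $(a,j)$ *blocks ex post* if $X_{aj}>u_a$ and $X_{ja}>u_j$. *Interim blocking* is defined in the same way, with $B$ in place of $X$ for pairs outside $H$. The instabilities $\iota^{\rm post}$ and $\iota^{\rm int}$ are the least numbers of agents that meet all blocking pairs of each kind.

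By König's theorem, each instability equals the largest number of disjoint blocking pairs. Deleting a set that meets all blocking pairs, together with its partners, leaves a stable matching. Thus $\iota^{\rm int}=o(n)$ is the almost interim stability of Allman et al., except that we also count and tolerate a few blocking pairs inside $H$.

**Lemma 1.** If $\Pr(A_{vw}\ge0)\ge p$ for all $v,w$, then $\mathbb E\iota^{\rm int}\le p^{-2}\,\mathbb E\iota^{\rm post}$. If all shocks are nonpositive, then $\iota^{\rm post}\le\iota^{\rm int}$.

*Proof.* Take a largest family of disjoint interim blocking pairs. By (P2), each blocks ex post with conditional probability at least $p^2$. With nonpositive shocks, every ex post blocking pair is an interim blocking pair. ∎

**Definition 3 (Cutoff mechanism).** The designer announces cutoffs $\tau_v\in[o_v,\infty]$, thresholds $\theta_{vw}\in[-\infty,\infty]$ and a number $\kappa\ge1$. Let $g_{vw}=\Pr(X_{vw}>\tau_v\mid B_{vw})$.

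1. Simultaneously, each $v$ signals every $w$ with $B_{vw}>\theta_{vw}$, and attaches the number $g_{vw}$.
2. A pair $(a,j)$ interviews if at least one member signaled the other and $g_{aj}g_{ja}\ge1/\kappa$. The recipient can check this condition.
3. Each $v$ ranks the interviewed partners with $X_{vw}>\tau_v$. The clearinghouse runs deferred acceptance (Gale and Shapley, 1962).

Setting $\kappa=\infty$ means that every signal leads to an interview, as in Allman et al.

## 3 Main results and discussions

### 3.1 General markets

Fix cutoffs $\tau$ and a number $\lambda>0$, which acts as the price of overlooking a relevant pair. For $e=(a,j)$, define

$$
\begin{aligned}
\varphi_e(\tau)=\min_{\theta,\theta'}\Big\{&\Pr(B_{aj}>\theta)+\Pr(B_{ja}>\theta')\\
&+\lambda\Pr(X_{aj}>\tau_a,\,B_{aj}\le\theta)\Pr(X_{ja}>\tau_j,\,B_{ja}\le\theta')\Big\},\\
\psi_e(\tau)=\;&\mathbb E\min\{1,\kappa g_{aj}g_{ja}\}.
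\end{aligned}
$$

The minimum is attained by continuity. Both quantities lie in $[0,1]$ and are nonincreasing in $\tau_a$ and $\tau_j$. Put $\Phi=\sum_e\varphi_e$ and $\Psi=\sum_e\psi_e$.

Let $G_\tau$ be the graph of pairs with $X_{aj}>\tau_a$ and $X_{ja}>\tau_j$. Call $v$ *selective* if $\tau_v>o_v$. Let $z(\tau)$ be the expected number of selective agents left unmatched by a stable matching of $G_\tau$.

**Proposition 1.** Use the minimizing thresholds in the cutoff mechanism. In expectation, it sends at most $\Phi$ signals, holds at most $\Psi$ interviews, and has

$$\mathbb E\iota^{\rm post}\le z(\tau)+3\Phi/\lambda+3\Psi/\kappa .$$

If every signal leads to an interview, the last term can be dropped, and there are at most $\Phi$ interviews in expectation.

The main theorem says that no protocol can do much better.

**Theorem 1 (Near-optimality of one round).** There is an absolute constant $K$ such that the following holds in every market and for every $\varepsilon\in(0,1]$. Suppose that a protocol with $C$ bits and $D$ interviews has $\mathbb E\iota^{\rm post}\le\varepsilon^4n/K$. Put

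$$
\lambda=\frac{K(C+D)}{\varepsilon^3n}+\frac{K\log n}{\varepsilon^7},\qquad
\kappa=\frac{KD}{\varepsilon^3n}+\frac{K\log n}{\varepsilon^7}.
$$

Then there are cutoffs with $z(\tau)+3\Phi/\lambda+3\Psi/\kappa\le\varepsilon n$. In particular, a cutoff mechanism has $\mathbb E\iota^{\rm post}\le\varepsilon n$ and uses, in expectation, at most

$$
K\varepsilon^{-2}(C+D)+K\varepsilon^{-6}n\log n\ \text{ signals},\qquad
K\varepsilon^{-2}D+K\varepsilon^{-6}n\log n\ \text{ interviews}.
$$

Let $\mathrm{OPT}(\varepsilon)$ be the infimum of $C+D$ over protocols with $\mathbb E\iota^{\rm post}\le\varepsilon n$. Let

$$\Gamma(\varepsilon)=\inf_{\tau,\lambda}\{\Phi:\ z(\tau)+3\Phi/\lambda\le\varepsilon n\}.$$

This quantity involves no protocols. Each signal, and each entry of a ranking, takes $O(\log n)$ bits. Proposition 1 and Theorem 1 therefore give a characterization.

**Corollary 1 (The cost of clearing a market).**

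$$\mathrm{OPT}(\varepsilon)=O\big((\Gamma(\varepsilon)+n)\log n\big),\qquad
\Gamma(\varepsilon)\le K\varepsilon^{-2}\,\mathrm{OPT}(\varepsilon^4/K)+K\varepsilon^{-6}n\log n .$$

Lemma 1 transfers the theorem to interim stability.

**Corollary 2 (Interim stability).** If $\Pr(A_{vw}\ge0)\ge p$ for all $v,w$, the mechanism of Theorem 1 has $\mathbb E\iota^{\rm int}\le\varepsilon n/p^2$. If shocks are also nonpositive, the given protocol need only satisfy $\mathbb E\iota^{\rm int}\le\varepsilon^4n/K$.

**Remark 1 (Who should signal).** Without shocks, let $s=\Pr(B_{aj}>\tau_a)$ and $s'=\Pr(B_{ja}>\tau_j)$. Then $\psi_e=ss'$ and

$$\tfrac14\min\{s,s',\lambda ss'\}\le\varphi_e\le\min\{s,s',\lambda ss'\}.\tag{1}$$

For the lower bound, either one agent signals with at least half of her interest probability, or the third term in $\varphi_e$ is at least $\lambda ss'/4$. The upper bound comes from a simple rule. In each pair, the agent who is less likely to be interested signals when she is interested. The pair is skipped if both probabilities are below $1/\lambda$.

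**Remark 2 (Correlated preferences).** Suppose that Assumption 1 holds only conditionally on private types of $O(\log n)$ bits each, which may be arbitrarily correlated. Add a round in which agents report their types. For a type profile with conditional expected instability $x$, apply Theorem 1 with accuracy $\max\{\varepsilon,(Kx/n)^{1/4}\}$, and do nothing if this exceeds $1$. The cost bounds are unchanged. By Jensen's inequality, the expected instability is at most $2\varepsilon n$.

### 3.2 Interim stability with positive shocks

The sign restriction in Corollary 2 cannot be removed. A successful interview can create a blocking pair, so an adaptive protocol may gain by avoiding it.

**Theorem 2 (Failure with positive shocks).** There are markets with $n=\Theta(m)$ agents and $\Pr(A_{vw}\ge0)\ge1/2$ that have both of these properties.

- An adaptive protocol with $O(m)$ bits and $O(m)$ interviews has $\iota^{\rm int}=0$ with probability $1-o(1)$.
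- Every protocol with $\mathbb E\iota^{\rm int}\le m/100$ that chooses all interviews before any shock is revealed uses $\Omega(m^{3/2}/\log m)$ bits.

### 3.3 Markets with continuous ratings

Let each side have $m$ agents, with public ratings $1/m,2/m,\dots,1$. Let $o_v=-\infty$ and $B_{vw}=r_w+Y_{vw}$, where $r_w$ is the rating of $w$ and the scores $Y_{vw}$ are i.i.d. In this subsection $\varepsilon>0$ is fixed and $m$ is large.

**Theorem 3 (Bounded scores).** Fix $\alpha,p>0$. Suppose that $\Pr(Y>1-x)=x^\alpha$ for $x\in[0,1]$, that $|A_{vw}|\le\sigma$, and that $\Pr(A_{vw}\ge\sigma/2)\ge p$. Here $\sigma\ge0$ may depend on $m$. Put

$$\Delta=\max\{\sigma,(\log m/m)^{1/(2\alpha+1)}\}.$$

There is $c=c(\alpha)>0$ such that the following hold whenever $\sigma\le c$.

- Every protocol with $\mathbb E\iota^{\rm int}\le m/100$ uses at least $cm\Delta^{-\alpha}$ bits, however many interviews it holds.
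- One round of signals and one round of interviews achieve $\mathbb E\iota^{\rm int}\le\varepsilon m$, with $O(\Delta^{-\alpha}\log m)$ signals and $O(\log m)$ interviews per agent on average.

For $\alpha=1$ and $\sigma=0$, the upper bound is essentially that of Agarwal and Cole (2023). The lower bound shows that their exponent $1/3$ is optimal. Shocks begin to replace signals at $\sigma\approx m^{-1/(2\alpha+1)}$.

**Theorem 4 (Unbounded scores).** Suppose that there are no shocks, so that both instabilities equal a common value $\iota$.

- For standard Gaussian scores, there is $c>0$ such that every protocol with $\mathbb E\iota\le cm$ uses at least $m\exp(0.01\sqrt{\log m})$ bits.
- Applicant signaling achieves $\mathbb E\iota\le\varepsilon m$ with $\exp(O(\sqrt{\log m}))$ signals per agent for standard Gaussian scores, and with $O(\log m)$ for standard Gumbel scores.

## 4 Proof sketch for the main theorem

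**Charging the protocol.** Treat the utilities $u$ that the protocol delivers as cutoffs. Each pair that might exceed them must be interviewed or ruled out. Ruling it out requires making some range of pre-interview utilities much less likely than it was under the prior. The information spent is at least a constant times the prior probability of that range. A signal that fires with the same probability does the same job. This bounds $\Phi(u)$.

**Making the cutoffs public.** The vector $u$ is random. We would like to replace each $u_v$ by a low quantile of its distribution. This can fail, because the protocol may favor applicants in some runs and firms in others. Low quantiles on both sides may then be far more expensive than any single run. We condition on a small linear number of bits, until the events that different agents do badly have small total squared covariance. The conditional quantiles are then about as cheap as $u$.

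**Removing the conditioning.** These quantiles nearly clear the conditioned market. Changing one agent's preferences changes the number of unmatched selective agents by at most two. By concentration, the same cutoffs nearly clear the original market.

## 5 Conclusion

In markets with independent preferences, further rounds of signaling save at most logarithmic factors in reaching almost ex post stability. How many signals are needed depends sharply on the market, and can be polynomial when ratings are continuous.

Several questions remain. Theorem 1 proves that good cutoffs exist, but does not compute them efficiently. It loses a power of $\varepsilon$, and it does not cover exact stability. We have also assumed that agents follow the mechanism, and have not studied their incentives.

## Appendix A. Preliminary facts

### A.1 Concentration inequalities

For a random variable $f\in[0,1]$, the bound $\exp(-f)\le1-f/2$ gives

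$$\mathbb E\exp(-f)\le\exp(-\mathbb Ef/2).\tag{2}$$

The Donsker–Varadhan inequality states that $\mathrm{KL}(\nu\|\nu')\ge-\int f\,d\nu-\log\int\exp(-f)\,d\nu'$. With (2), it gives

$$\int f\,d\nu'\le2\int f\,d\nu+2\,\mathrm{KL}(\nu\|\nu').\tag{3}$$

Suppose that $Z$ is a function of $n$ independent blocks, and that changing one block changes $Z$ by at most $2$. Then $\mathbb E\exp(t(\mathbb EZ-Z))\le\exp(t^2n/2)$ for $t>0$ (McDiarmid, 1989). Restrict to an event $F$, apply Jensen's inequality, and optimize over $t$. This gives

$$\mathbb EZ\le\mathbb E[Z\mid F]+\sqrt{2n\log(1/\Pr F)}.\tag{4}$$

**Lemma 2.** Let each pair in an $m\times m$ bipartite graph be an edge independently with probability at least $q$, and put $t=\lceil3\log m/q\rceil$. With probability at least $1-1/m$, any $t$ applicants and any $t$ firms span an edge.

*Proof.* The failure probability is at most $m^{2t}\exp(-qt^2)\le m^{-t}$. ∎

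### A.2 Facts on stable matchings

Mark a fixed set of agents. For a graph $G$ of mutually acceptable pairs, with preferences given by $X$, let $Z(G)$ count the marked agents left unmatched by a stable matching. All stable matchings match the same agents (McVitie and Wilson, 1970), so $Z$ is well defined. Part (a) below is classical.

**Lemma 3.**

(a) Deleting one agent changes $Z$ by at most $1$. Hence changing the edges and preferences at one agent changes $Z$ by at most $2$.

(b) Let $\mu$ be a matching, and let $T$ meet all its ex post blocking pairs. Suppose that every marked agent outside $T$ is matched, and that every pair of $\mu$ disjoint from $T$ lies in $G$. Then $Z(G)\le2|T|$.

*Proof.* (a) Take stable matchings of $G$ and $G-v$. Suppose that their symmetric difference has a path component $x_0,\dots,x_r$ avoiding $v$. Agent $x_0$ is unmatched in one of the matchings. By stability and induction, each interior $x_i$ prefers $x_{i+1}$ to $x_{i-1}$. Then the last edge blocks the matching in which $x_r$ is unmatched, a contradiction.

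So there is at most one path component, and it ends at $v$. Either $v$ is unmatched and nobody else changes status, or $v$ is matched and exactly one other agent changes status.

(b) Delete $T$ and its partners. The rest of $\mu$ is stable in the remaining graph and matches all remaining marked agents. Add the deleted agents back and apply (a). ∎

### A.3 The cost of finding mutual interest

**Lemma 4.** For each pair $e=(a,j)$ in a fixed set, let $\xi_e$ and $\zeta_e$ be $\{0,1\}$-valued functions of $B_{aj}$ and $B_{ja}$ respectively, each with mean $s$. Suppose that a protocol matches at least $\beta n$ pairs with $\xi_e=\zeta_e=1$ in expectation, and that $s^2\le\beta/16$. Then $C\ge\beta n/(16s)$.

*Proof.* Let $R$ consist of the public randomness and all shocks. Fix $e$. Let $p_{xy}$ be the density of $(R,\Pi)$ given $(\xi_e,\zeta_e)=(x,y)$, and let $\bar p$ be its unconditional density. Given $R$, the probability of a transcript factors into an applicant term and a firm term. Hence $p_{00}p_{11}=p_{01}p_{10}$.

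Put $h^2(p,q)=\int(\sqrt p-\sqrt q)^2$. Then $h^2(p_{00},p_{11})=h^2(p_{01},p_{10})$. Since $\mathrm{KL}\ge h^2$ and $s\le1/4$,

$$I(\xi_e,\zeta_e;R,\Pi)\ge\tfrac s2\big(h^2(p_{01},\bar p)+h^2(p_{10},\bar p)\big)\ge\tfrac s4h^2(p_{00},p_{11}).$$

Let $\delta_e$ and $\delta'_e$ be the probabilities that $e$ is matched under $p_{11}$ and $p_{00}$. Then

$$h^2(p_{00},p_{11})\ge(\sqrt{\delta_e}-\sqrt{\delta_e'})^2\ge\delta_e/2-\delta'_e.$$

By hypothesis, $\sum\delta_e\ge\beta n/s^2$. A matching has at most $n/2$ pairs, so $\sum\delta_e'\le n$. The pairs $(\xi_e,\zeta_e)$ are independent of each other and of $R$. Therefore

$$C\ge\sum_eI(\xi_e,\zeta_e;R,\Pi)\ge\frac s4\Big(\frac{\beta n}{2s^2}-n\Big)\ge\frac{\beta n}{16s}.\qquad∎$$

## Appendix B. Analysis for general markets

### B.1 Proof of Proposition 1

The bound on signals follows from the definition of $\varphi_e$. The bound on interviews follows from $\Pr(g_{aj}g_{ja}\ge1/\kappa)\le\psi_e$.

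Call an edge of $G_\tau$ *missed* if it is not interviewed. The expected number of edges of $G_\tau$ with no signal is at most $\Phi/\lambda$. The expected number that fail the test in step 2 is

$$\sum_e\mathbb E\big[g_{aj}g_{ja}\mathbf 1\{g_{aj}g_{ja}<1/\kappa\}\big]\le\Psi/\kappa .$$

Let $M$ be the number of missed edges, and mark the selective agents. The clearinghouse finds a stable matching of $G_\tau$ minus the missed edges. By Lemma 3(a), at most $Z(G_\tau)+2M$ selective agents are unmatched.

Every other agent has $u_v\ge\tau_v$. An ex post blocking pair of two such agents is therefore an edge of $G_\tau$, and by stability it is missed. Hence $\iota^{\rm post}\le Z(G_\tau)+3M$. ∎

### B.2 Proof of Theorem 1

Put $\eta=\varepsilon/20$ and $\gamma=3\varepsilon^4/K$. If $\eta n<1$, take $\tau_v=o_v$ for all $v$. Then $z=0$ and $\Phi,\Psi\le n^2<n/\eta$, so the claim holds for large $K$. From now on, assume that $\eta n\ge1$.

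We repeatedly use the following fact. Given $r$ nonnegative random variables, there is an outcome at which each is at most $r$ times its mean. Fix the public randomness so that the protocol has at most $3C$ bits, at most $3D$ interviews and instability at most $\gamma n$, in expectation.

#### Step 1: Rounding the utilities

Let $S$ be a smallest set meeting all ex post blocking pairs, chosen by a fixed rule, and put $k=\mathrm{Ent}(S)$. The binary entropy function is concave and at most $4x^{3/4}$. So for large $K$,

$$k\le4\gamma^{3/4}n\le\eta^3n/128,\qquad 8\gamma\le\eta.\tag{5}$$

Each $X_{vw}$ has no atoms. For every $v$, we can therefore choose a grid $o_v=t_{v,0}<\dots<t_{v,n^2-1}=\infty$ such that

$$\sum_w\Pr(t_{v,i-1}<X_{vw}\le t_{v,i})\le1/n\quad\text{for all }i.\tag{6}$$

After the protocol ends, let each agent announce the least $i$ with $u_v\le t_{v,i}$. Include these announcements in $\Pi$. Properties (P1) and (P2) still hold.

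Let $L_v$ be the announced index if $v\notin S$, and let $L_v=n^2-1$ if $v\in S$. Put $\hat u_v=t_{v,L_v}$. Then $\hat u$ is a function of $W=(\Pi,S)$, and

$$\mathrm{Ent}(W)\le3C+3n\log n .$$

The graph $G_{\hat u}$ has no edges, because an edge would be a blocking pair that avoids $S$.

#### Step 2: Charging the protocol

We write $\Phi(\hat u)$ and $\Psi(\hat u)$ for the deterministic functions $\Phi$ and $\Psi$ evaluated at the random vector $\hat u$.

**Lemma 5.**

$$\mathbb E\Phi(\hat u)\le3D+14\,\mathrm{Ent}(W)+16\lambda k,\qquad
\mathbb E\Psi(\hat u)\le6D+2\kappa k+4n\log n .$$

*Proof.* Write $f_e(\tau)=g_{aj}g_{ja}$, computed with cutoffs $\tau$. Let $B$ denote all pre-interview utilities. We first show that

$$\mathbb E\sum_{e\notin H}f_e(\hat u)\le k.\tag{7}$$

For a fixed set $S_0$, let $\hat u(S_0)$ be the vector obtained from $\Pi$ with $S_0$ in place of $S$. The event $S=S_0$ requires that no pair outside $H$ lies in $G_{\hat u(S_0)}$. By (P2),

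$$\Pr(S=S_0\mid\Pi,B)\le\exp\Big(-\sum_{e\notin H}f_e(\hat u(S_0))\Big).$$

Take logarithms at $S_0=S$ and average. The left side of (7) is then at most $\mathrm{Ent}(S\mid\Pi,B)\le k$.

*The bound on $\Psi$.* For fixed $\tau$, the variables $\min\{1,\kappa f_e(\tau)\}$ are independent. By (2),

$$\mathbb E\exp\Big(\tfrac12\Psi(\tau)-\sum_e\min\{1,\kappa f_e(\tau)\}\Big)\le1 .$$

Sum over the $n^{2n}$ grid vectors and apply Jensen's inequality. This gives

$$\tfrac12\mathbb E\Psi(\hat u)\le\mathbb E\sum_e\min\{1,\kappa f_e(\hat u)\}+2n\log n\le3D+\kappa k+2n\log n .$$

*The bound on $\Phi$.* Order the pairs. For $e=(a,j)$, write $b_e=B_{aj}$ and $b'_e=B_{ja}$, and put $\mathcal F_e=(W,b_{<e},b'_{>e})$.

Let $P_e$ and $P'_e$ be the conditional laws of $b_e$ and $b'_e$ given $\mathcal F_e$. Let $d_e$ and $d'_e$ be their relative entropies with respect to the prior laws. Let $i_e$ be the relative entropy of the conditional joint law with respect to $P_e\times P_e'$.

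Since $b_e$ is independent of $(b',b_{<e})$, the chain rule gives

$$\sum_e\mathbb Ed_e=\sum_eI(b_e;\mathcal F_e)\le\sum_eI(b_e;W\mid b',b_{<e})=I(b;W\mid b')\le\mathrm{Ent}(W).\tag{8}$$

Reversing the order gives the same bound for $d_e'$. Also,

$$\sum_e\mathbb Ei_e\le\sum_eI(b_e;b'\mid W,b_{<e})=I(b;b'\mid\Pi,S)\le I(b;b'\mid\Pi)+\mathrm{Ent}(S)=k,\tag{9}$$

where the last equality uses (P1).

Now condition on $\mathcal F_e$, which fixes $\hat u$ and $H$. Let $\pi$ be the prior law of $b_e$ and let $\rho=dP_e/d\pi$. This density exists almost surely, by (8). Let $N=\{\rho<1/2\}$. The function $x\log x-x+1$ is nonnegative, and it exceeds $1/7$ on $[0,1/2]$. Hence $\pi(N)\le7d_e$.

Choose $\theta$ with $\Pr(B_{aj}>\theta)=\pi(N)$, which is possible because $\pi$ has no atoms. The function $g_{aj}$ is nondecreasing in $B_{aj}$. Therefore

$$\int_{(-\infty,\theta]}g_{aj}\,d\pi\le\int_{N^c}g_{aj}\,d\pi\le2\int g_{aj}\,dP_e .$$

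Choose $\theta'$ in the same way, and use these two thresholds in the definition of $\varphi_e$. With (3), we obtain

$$
\begin{aligned}
\varphi_e(\hat u)&\le7(d_e+d'_e)+4\lambda\int g_{aj}g_{ja}\,d(P_e\times P_e')\\
&\le7(d_e+d_e')+8\lambda\big(i_e+\mathbb E[f_e(\hat u)\mid\mathcal F_e]\big).
\end{aligned}
$$

Use this bound for $e\notin H$, and use $\varphi_e\le1$ for $e\in H$. Summing and applying (7), (8) and (9) completes the proof. ∎

#### Step 3: Making the cutoffs public

For an event $F$ of positive probability, define

$$c_v^F=\min\{i:\Pr(L_v\le i\mid F)\ge\eta\},\qquad \chi_v^F=\mathbf 1\{L_v\le c_v^F\}.$$

**Lemma 6.** There is a finite partition of the probability space, with entropy at most $\eta^2n$, in which every cell $F$ satisfies

$$\sum_{a,j}\mathrm{Cov}(\chi_a^F,\chi_j^F\mid F)^2\le\eta^{-2}n\log n .$$

*Proof.* Start with the trivial partition. While some cell $F$ and applicant $a$ satisfy

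$$\sum_j\mathrm{Cov}(\chi_a^F,\chi_j^F\mid F)^2>\eta^{-2}\log n,$$

split $F$ according to $\chi_a^F$. The process ends, because the cells are determined by $L$, which has finitely many values.

A split raises the entropy of the partition by at most $\Pr F$. It lowers the potential $\sum_j\mathrm{Ent}(L_j\mid\text{cell})$ by $\Pr(F)\sum_jI(L_j;\chi_a^F\mid F)$. By Pinsker's inequality, the mutual information of two bits is at least eight times their squared covariance. Since $\chi_j^F$ is a function of $L_j$, the potential falls by at least $8\Pr(F)\eta^{-2}\log n$.

The potential is nonnegative and starts at no more than $2n\log n$. So the final entropy is at most $\eta^2n$. ∎

Choose a cell $F$ at which each of the four quantities

$$\mathbb E[\Phi(\hat u)\mid F],\qquad\mathbb E[\Psi(\hat u)\mid F],\qquad\mathbb E[|S|\mid F],\qquad\log(1/\Pr F)$$

is at most four times its mean over the cells. Drop the superscript $F$, and define the deterministic cutoffs $\tau_v=t_{v,c_v}$.

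For every pair, writing $\mathrm{cov}$ for its conditional covariance,

$$\Pr(\chi_a=\chi_j=1\mid F)\ge\eta^2-|\mathrm{cov}|\ge\frac{\eta^2}2-\frac{\mathrm{cov}^2}{2\eta^2}.$$

If $\chi_a=\chi_j=1$, then $\hat u_a\le\tau_a$ and $\hat u_j\le\tau_j$, so $\varphi_e(\tau)\le\varphi_e(\hat u)$. Multiply the last display by $\varphi_e(\tau)\in[0,1]$ and sum over pairs. Lemma 6 gives

$$\Phi(\tau)\le2\eta^{-2}\,\mathbb E[\Phi(\hat u)\mid F]+\eta^{-6}n\log n\le8\eta^{-2}\,\mathbb E\Phi(\hat u)+\eta^{-6}n\log n .$$

The same holds for $\Psi$. By Lemma 5,

$$\frac{\Phi(\tau)}\lambda\le\frac{128k}{\eta^2}+\frac{O(\eta^{-2}(C+D)+\eta^{-6}n\log n)}\lambda,\qquad
\frac{\Psi(\tau)}\kappa\le\frac{16k}{\eta^2}+\frac{O(\eta^{-2}D+\eta^{-6}n\log n)}\kappa .$$

By (5) and the choice of $\lambda$ and $\kappa$, both are at most $2\eta n$ when $K$ is large.

#### Step 4: Removing the conditioning

Mark the agents with $c_v\ge1$. These are exactly the selective agents. Put $\tau_v^-=t_{v,\max\{c_v-1,0\}}$ and $Z^-=Z(G_{\tau^-})$.

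Let $T=S\cup\{v:L_v<c_v\}$. By the definition of $c_v$ and the choice of $F$,

$$\mathbb E[|T|\mid F]\le(\eta+4\gamma)n.$$

Every marked agent outside $T$ has $u_v>\tau_v^-\ge o_v$, so she is matched. Every matched agent outside $T$ has $u_v>\tau_v^-$. Lemma 3(b), applied to the protocol's matching, gives $Z^-\le2|T|$.

Group the variables into $n$ independent blocks, one per agent. By Lemma 3(a), changing one block changes $Z^-$ by at most $2$. Since $\log(1/\Pr F)\le4\eta^2n$, inequality (4) gives

$$\mathbb EZ^-\le2(\eta+4\gamma)n+3\eta n\le6\eta n .$$

By (6), the graphs $G_{\tau^-}$ and $G_\tau$ differ in at most one edge in expectation. Hence $z(\tau)\le6\eta n+2\le8\eta n$. Together with Step 3,

$$z(\tau)+3\Phi/\lambda+3\Psi/\kappa\le20\eta n=\varepsilon n .$$

In particular, $\Phi\le\varepsilon\lambda n$ and $\Psi\le\varepsilon\kappa n$. Proposition 1 now gives the stated guarantees. ∎

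## Appendix C. Analysis for positive shocks

We prove Theorem 2. The firms are $j_i$ and $j_i'$ for $i\le m$. The applicants are $a_i$ and $a_i''$ for $i\le m$, and $a_i'$ for $i\le\lceil0.6m\rceil$. Outside options are $0$. Put $s=\log m/\sqrt m$.

- Applicant $a_i$ values $j_i$ at $2$, with a shock uniform on $\{0,-3\}$. She values $j_i'$ at $1$, with a shock uniform on $\{0,2\}$. Both firms value her at $3$.
- Every $j_i$ and every $a_l'$ value each other at $2$.
- Each $j_i$ values each $a_l''$ at $1$ with probability $s$, and vice versa, independently.

All other utilities are $-1$, and there are no other shocks. To remove atoms, add to each utility for a partner of index $l$ an independent variable uniform on $(\frac{l-1}{10m},\frac l{10m})$. Ties are then broken toward higher indices.

**The adaptive protocol.** Interview each pair $(a_i,j_i)$, and ask $a_i$ for her shock. If it is zero, match this pair. Otherwise interview and match $(a_i,j_i')$, which releases $j_i$. Interview and match the released firms with the applicants $a_l'$, in decreasing order of index.

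With probability $1-o(1)$, at most $0.6m$ firms are released. Then no $a_i$ has a better interim option than her partner, and every $j_i$ has utility at least $2$. The released firms are matched assortatively, so there is no interim blocking pair.

**The lower bound.** Suppose that $H$ is chosen before any shock is revealed, and put $x=\mathbb E\iota^{\rm int}\le m/100$. Call $i$ *incomplete* if $(a_i,j_i)$ or $(a_i,j_i')$ lies outside $H$.

If $(a_i,j_i)\notin H$, this pair blocks whenever the shock for $j_i'$ is zero. If only $(a_i,j_i')\notin H$, that pair blocks whenever the shock for $j_i$ is $-3$. These pairs are disjoint for different $i$. So the expected number of incomplete indices is at most $2x$.

For a complete index, $a_i$ prefers $j_i'$ after the interviews with probability $3/4$. In that case, matching her to $j_i$ creates a blocking pair. Let $R$ count the firms $j_i$ not matched to $a_i$. Then

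$$\mathbb ER\ge\tfrac34(m-2x)-x\ge0.725m .$$

Let $P$ count the matched pairs of the form $(a_l'',j_i)$. Each is mutually acceptable. At least $R-\lceil0.6m\rceil-P$ firms $j_i$ are unmatched, and so are at least as many applicants $a_l''$. Apply Lemma 2 with $q=s^2$, so that $t=o(m)$. With probability at least $1-1/m$, a maximal matching of mutually acceptable pairs between these two sets shows that

$$\iota^{\rm int}\ge R-\lceil0.6m\rceil-P-t .$$

Hence $\mathbb EP\ge0.1m$ for large $m$. Lemma 4 gives $C=\Omega(m/s)$. ∎

## Appendix D. Analysis for markets with continuous ratings

### D.1 Proof of Theorem 3: the lower bound

Let $\Lambda=K_1\Delta$, where $K_1\ge600$ is a large constant depending on $\alpha$. Call a pair *strong* if both its scores exceed $1-\Lambda$.

Let $G$ be the graph of pairs whose scores both exceed $1-\Lambda/300$. Assume that the conclusion of Lemma 2 holds for $G$, and put $b=\lceil m\Lambda/4\rceil$. Since $\Lambda^{2\alpha+1}\ge K_1^{2\alpha+1}\log m/m$, we have $t+1\le b/144$ for large $K_1$ and $m$.

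We claim that every matching with $\iota^{\rm int}<m/24$ contains at least $m/4$ strong pairs. Suppose not. Any unmatched applicant and unmatched firm block, so more than $23m/24$ pairs are matched. By symmetry, we may assume that the firm's score is at most $1-\Lambda$ in at least $m/3$ of them. Call these pairs *weak*.

Divide the applicants into at most $2m/b$ groups of at most $b$ consecutive ratings. Ratings within a group differ by less than $\Lambda/4$. The groups that contain at least $b/12$ weak pairs together contain at least $m/6$ weak pairs.

Consider such a group, with $q$ weak pairs, and sort these by the firm's rating. Take an applicant $a$ from the lowest $\lfloor q/3\rfloor$ pairs and a firm $j$ from the highest $\lfloor q/3\rfloor$ pairs. The rating of $j$ exceeds that of $a$'s partner by at least $q/(3m)\ge\Lambda/144$.

If $(a,j)\in G$, this pair blocks, whether or not it interviewed. Indeed, since $\Lambda\ge600\sigma$, the two agents gain at least

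$$\Lambda/144-\Lambda/300-2\sigma>0\qquad\text{and}\qquad3\Lambda/4-\Lambda/300-2\sigma>0 .$$

By Lemma 2, a maximal matching in $G$ between these applicants and firms has at least $\lfloor q/3\rfloor-t\ge q/4$ edges. Summing over groups gives $m/24$ disjoint blocking pairs, which proves the claim.

Now suppose that $\mathbb E\iota^{\rm int}\le m/100$. By Markov's inequality, the expected number of strong matched pairs is at least $(0.76-1/m)m/4\ge m/6$. Apply Lemma 4 with $\beta=1/12$ and $s=\Lambda^\alpha$. Its condition holds when $c$ is small and $m$ is large. We obtain $C\ge m/(96\Lambda^\alpha)$. ∎

### D.2 Proof of Theorem 3: the upper bound

Now let $\Lambda=K_2(\log m/m)^{1/(2\alpha+1)}$, where $K_2$ is large in terms of $\alpha$, $p$ and $\varepsilon$. In both cases below, agents rank only the interviewed partners above their cutoffs.

**Case 1: $\sigma\le\Lambda/2$.** Put $\tau_v=r_v+1-6\Lambda$. Applicant $a$ signals $j$ if $B_{aj}>\tau_a-\sigma$ and $r_j<r_a+7\Lambda$. The firm accepts the interview if $B_{ja}>\tau_j-\sigma$.

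A signal requires $|r_a-r_j|<7\Lambda$ and an applicant score above $1-14\Lambda$. An interview also requires a firm score above $1-14\Lambda$. In expectation, each applicant therefore sends $O(m\Lambda^{1+\alpha})=O(\Delta^{-\alpha}\log m)$ signals and has $O(m\Lambda^{1+2\alpha})=O(\log m)$ interviews.

Every pair that exceeds both cutoffs, before or after its shocks, is interviewed. So the output is stable on $G_\tau$, and every interim blocking pair contains an unmatched agent. Mark all agents, and let $u^*$ be the utilities in a stable matching of the complete market under $X$. By Lemma 3(b),

$$\iota^{\rm int}\le Z(G_\tau)\le2\,|\{v:u^*_v\le\tau_v\}| .$$

We bound this set by a counting argument similar to that of Agarwal and Cole. Let $x=i\Lambda<1$ with $i\ge3$. At least $m\Lambda-1$ firms rated above $x-3\Lambda$ have no partner rated above $x-2\Lambda$. Each such firm $j$ has $u^*_j\le x+1-2\Lambda+\sigma$.

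Suppose that $r_a\in(x,x+\Lambda]$, and that both scores of $(a,j)$ exceed $1-\Lambda$ for one such $j$. Then $X_{ja}>u_j^*$. Stability gives

$$u^*_a\ge X_{aj}>x+1-4\Lambda-\sigma>\tau_a.$$

Apply Lemma 2 with $q=\Lambda^{2\alpha}$, for which $t=O(m\Lambda/K_2^{2\alpha+1})$. With probability at least $1-1/m$, fewer than $t$ applicants in each interval have no such firm. So at most $3\Lambda m+t/\Lambda\le\varepsilon m/5$ applicants have $u_a^*\le\tau_a$. The same holds for firms, and therefore $\mathbb E\iota^{\rm int}\le\varepsilon m$.

**Case 2: $\sigma>\Lambda/2$.** Divide the ratings into blocks of consecutive values, each containing between $m\sigma/16$ and $m\sigma/8$ agents per side. An agent's cutoff is $1$ plus the highest rating in her block.

Publicly declare each pair within a block *eligible*, independently with probability

$$\rho=\frac{K_3\log m}{m\sigma^{2\alpha+1}}.$$

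Here $K_3$ is a large constant, and we choose $K_2$ afterwards so that $\rho\le1$. An applicant signals the eligible firms for which her score exceeds $1-\sigma/8$. A firm accepts if its own score also exceeds $1-\sigma/8$. Each applicant sends $O(\sigma^{-\alpha}\log m)$ signals and has $O(\log m)$ interviews in expectation.

An interviewed pair exceeds both cutoffs if both shocks are at least $\sigma/2$. So each pair within a block reaches the clearinghouse independently with probability at least $q=\rho p^2(\sigma/8)^{2\alpha}$. Stable matchings are maximal. By Lemma 2, with probability at least $1-1/m$, each block has fewer than $t=O(m\sigma/K_3)$ unmatched agents per side. For large $K_3$, at most $\varepsilon m/2$ agents are unmatched in total.

Two matched agents cannot form an interim blocking pair. If they interviewed, blocking would put them above both cutoffs and contradict stability. Otherwise, the agent in the weakly higher block values the other at no more than her own cutoff. Hence $\mathbb E\iota^{\rm int}\le\varepsilon m$. ∎

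### D.3 Proof of Theorem 4

Write $\bar F(x)=\Pr(Y>x)$.

**The upper bounds.** Set aside $\lceil\varepsilon m/3\rceil$ applicants, and choose $x$ with $\bar F(x)=9\log m/(\varepsilon m)$. Every other applicant signals all firms with $B_{aj}>x$. All signals lead to interviews, and the clearinghouse runs deferred acceptance.

At least $\lceil\varepsilon m/3\rceil$ firms remain unmatched. Apply Lemma 2 to the graph of pairs with $Y_{aj}>x$. With probability at least $1-1/m$, fewer than $\lceil\varepsilon m/3\rceil$ signaling applicants are unmatched. Every blocking pair contains an unmatched applicant, so $\mathbb E\iota\le\varepsilon m$.

Each applicant sends at most $m\bar F(x-1)$ signals in expectation. The Gaussian hazard rate is at most $x+1=O(\sqrt{\log m})$ on $(-\infty,x]$, and the Gumbel hazard rate is at most $1$. This gives the two bounds.

**The lower bound.** Without shocks, we may assume that only matched pairs interview, so $D\le m$. Suppose that $C\le m\exp(0.01\sqrt{\log m})$ and that $c$ is small enough for Theorem 1 to apply with $\varepsilon=0.01$. We obtain cutoffs with

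$$z+3\Phi/\lambda+3\Psi/\kappa\le0.02m,\qquad\lambda\le\exp(0.02\sqrt{\log m}),\qquad\kappa=O(\log m).$$

Put $s_{vw}=\bar F(\tau_v-r_w)$. Then

$$\Psi=\sum_{a,j}s_{aj}s_{ja}=O(m\log m).\tag{10}$$

Take a stable matching of $G_\tau$. Two unmatched nonselective agents on opposite sides would block it. So on one side all unmatched agents are selective, and the expected size of the matching is at least $m-z$.

By (1), the expected number of edges of $G_\tau$ with $\max\{s_{aj},s_{ja}\}<1/\lambda$ is at most $4\Phi/\lambda$. Hence at least $0.97m$ matched pairs have $\max\{s_{aj},s_{ja}\}\ge1/\lambda$, in expectation. By symmetry, we may assume that at least $0.48m$ of them have $s_{ja}\ge1/\lambda$.

Call a firm *lenient* if $s_{ja}\ge1/\lambda$ for some $a$. The Gaussian tail satisfies $\bar F(x+1)\ge c_0\bar F(x)^2$ for all $x$, with an absolute constant $c_0>0$. So a lenient firm has $s_{ja}\ge c_0/\lambda^2$ for every applicant.

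Let $\mathcal L$ consist of the $\lceil0.1m\rceil$ highest-rated lenient firms, and let $y$ be the lowest rating in $\mathcal L$. In expectation, at least $0.27m$ firms rated at most $y-0.1$ are matched. Applicant $a$ has an edge to such a firm with probability at most $m\bar F(\tau_a-y+0.1)$. It follows that at least $0.1m$ applicants satisfy

$$\bar F(\tau_a-y+0.1)\ge1/(10m).$$

Let $\bar F(x_0)=1/(10m)$, so that $x_0\sim\sqrt{2\log m}$. The Gaussian hazard rate at $x$ is at least $x$. For these applicants and every $j\in\mathcal L$,

$$s_{aj}\ge\bar F(x_0-0.1)\ge\frac{\exp(0.1\sqrt{\log m})}{10m}.$$

Summing $s_{aj}s_{ja}$ over these pairs gives $\Psi=\Omega\big(m\exp(0.06\sqrt{\log m})\big)$, which contradicts (10). ∎
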